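\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage[left=2.3cm, right=2.3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Zb}{\overline{\mathbf{Z}}}
\newcommand{\Qb}{\overline{\mathbf{Q}}}
\newcommand{\Fb}{\overline{\mathbf{F}}}

\begin{document}

\title[A short proof of Devin's theorem]{A short proof of Devin's theorem\\ on the class of $N_X(p)$ modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $N_X(p)$ for the number of $\F_p$-points of a scheme $X$ of finite type over $\Z$.
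For $X$ of relative dimension at most $2$, and for certain threefolds, Devin proved that if $N_X(p)$ avoids given integers $a_1,\ldots,a_n$ modulo $p$ at one good prime, then it does so on a set of primes of positive lower density.
We prove this with one explicit continuous function on $\Gal(\Qb/\Q)$, which vanishes at the Frobenius of a good prime $p$ exactly when $N_X(p)\equiv a\ [\bmod\ p]$.
The argument needs no desingularization theorem, no induction on the dimension and no independence of $\ell$.
It also shows that the set has a rational natural density.
\end{abstract}

\maketitle

\section*{Introduction}

Given a scheme $X$ of finite type over $\Z$ and a prime $p$, put $N_X(p):=\lvert X(\F_p)\rvert$.
This note is about the residue of $N_X(p)$ modulo $p$ itself.
One reason to study it is a criterion of Fouvry and Katz \cite[Th.~8.1]{FouKa}, which obtains estimates for exponential sums on $X$ from the existence of infinitely many primes $p\nmid N_X(p)$.
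Devin showed that in low dimension a single good prime is enough.
We give a simpler proof of her theorem \cite[Th.~0.1]{Dev}.

For a subset $E$ of the set $\mathcal P$ of primes, let
$$\dens_{\inf}(E)=\liminf_{x\to\infty}\frac{\lvert E\cap[1,x]\rvert}{\lvert\mathcal P\cap[1,x]\rvert}.$$

\begin{theo}[Devin]\label{Main}
Consider a scheme $X$ of finite type over $\Z$ of one of the following two kinds:
\begin{itemize}
\item $\dim(X/\Q)\leq 2$;
\item $\dim(X/\Q)=3$, and some projective resolution of singularities $Y$ of $X$ has $b_3(Y)=0$.
\end{itemize}
Denote by $\Sigma'_X$ its finite set of bad primes, and let $a_1,\ldots,a_n\in\Z$.
If $p_0\nmid\prod_{r=1}^n(N_X(p_0)-a_r)$ for some prime $p_0\notin\Sigma'_X$, then
$$\dens_{\inf}\bigcap_{r=1}^n\lbrace p\in\mathcal P,\ N_X(p)\not\equiv a_r\ [\bmod\ p]\rbrace>0.$$
\end{theo}

The case $n=1$, $a_1=0$ is the statement about the primes $p\nmid N_X(p)$.
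The set $\Sigma'_X$ is the one of \cite{Dev}. What we need to know about it is recalled in section~\ref{Sec_Deligne}.

The proof in \cite{Dev}, the only earlier one that we know, has three stages.
First, Serre's theorem on $N_X(p)$ modulo a fixed integer \cite[Th.~6.3]{Ser12} is extended to linear combinations of traces of Frobenius.
Second, such a combination $M_X$ is built, with $M_X(p)\equiv N_X(p)\ [\bmod\ p]$ and $M_X(p)=O(p)$.
Its terms have to be integers independent of $\ell$, so it is assembled from smooth projective varieties and curves.
This is done by induction on the dimension, with Hironaka's theorem, Poincar\'e duality and the Lang--Weil bound.
Third, the first stage is applied to shifts $M_X(p)-a_r+kp$ and to auxiliary moduli constructed from $p_0$.

We replace the three stages by a single formula, (\ref{def_Phi}) below, which involves one prime $\ell$.
At each good prime $p$, the Frobenius eigenvalues of size at most $p$, taken with their signs, add up to an integer which is $O(p)$ and congruent to $N_X(p)$.
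We make no attempt to identify these eigenvalues uniformly in $p$.
Instead we take a product over \emph{all} the candidate subsets of eigenvalues.
The product is symmetric, hence continuous on the Galois group, and the extra subsets do no harm, since they all give the same sum modulo $p$.

Besides base change, the trace formula and Chebotarev's theorem, which \cite{Dev} also uses, our only input is Deligne's theorem on the eigenvalues of Frobenius over one finite field (Theorem~\ref{Deligne}).
We quote it for arbitrary varieties, whereas \cite{Dev} quotes the Weil conjectures for smooth projective ones.
Its divisibility part is much easier than its archimedean part, and we recall the short proof of that part in section~\ref{Sec_div}.

Several ideas come from earlier work.
Discarding the cohomology of degree at least $3$ modulo $p$, and comparing a threefold with $Y$ by excision, are both taken from \cite{Dev}.
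A trace which is $O(p)$ and divisible by $p$ equals $cp$ for one of finitely many $c$. This remark underlies the study of ordinary primes by Serre, Katz and Ogus \cite[pp.~370--372]{Ogus}, refined by Sawin \cite{Sawin}; see \cite{CanLin} for a recent application to K3 surfaces.
Those arguments concern smooth projective varieties, where the relevant trace is known to be an integer.
Sorting the zeros and poles of a zeta function by size to obtain rationality is also classical \cite[\S1]{WeilI}.
Our contribution is the product over subsets, which lets the method apply directly to singular and open schemes.

Theorem~\ref{Main} is proved in section~\ref{Sec_proof}.
Section~\ref{Sec_remarks}, which the proof does not use, contains two refinements: the density exists, and the set of bad primes can be taken independent of $Y$.

\bigskip

\noindent\emph{Notations.}
For a scheme $W$ over $\Z$, we write $W_0$ and $W_p$ for its fibres over $\Q$ and $\F_p$.
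Nilpotents affect neither point counts nor cohomology, so schemes over $\Z$ are taken reduced.
Put $\Gamma=\Gal(\Qb/\Q)$, and let $\Zb\subset\Qb$ be the ring of algebraic integers.
The symbol $\Frob_p\in\Gamma$ stands for any lift of the geometric Frobenius at any place above $p$.
Once a prime $\ell$ is chosen, we embed $\Qb$ in $\Qb_\ell$ and write $H^i(W)=H^i_c(W\times\Qb,\Q_\ell)$.
We let $\chi:\Gamma\to\Z_\ell^\times$ be the inverse of the cyclotomic character, so that $\chi(\Frob_p)=p$ for $p\neq\ell$.
An algebraic number is \emph{$p$-small} if all its complex conjugates have absolute value at most $p$.

\section{Deligne's result}\label{Sec_Deligne}

Let $W$ be separated and of finite type over $\Z$.
The spaces $H^i(W)$ are finite-dimensional continuous representations of $\Gamma$.
As in \cite[\S1]{Dev}, let $\Sigma_W$ be the finite set of primes given by the comparison theorem \cite[\S4.8]{Ser12}: for $p\notin\Sigma_W$ and $\ell\neq p$, each $H^i(W)$ is unramified at $p$ and isomorphic to $H^i_c(W_p\times\Fb_p,\Q_\ell)$, compatibly with Frobenius.
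For such $p$, Grothendieck's trace formula reads
\begin{equation}\label{trace}
\lvert W(\F_{p^e})\rvert=\sum_i(-1)^i\tr(\Frob_p^e\mid H^i(W))\qquad(e\geq1).
\end{equation}
Also $\dim W_p=\dim W_0$, because the last nonzero compactly supported cohomology group sits in degree twice the dimension.
If $W$ is smooth and projective over $\Z[1/D]$, we take $\Sigma_W=\lbrace p\mid D\rbrace$ \cite[VI, Cor.~4.2]{Mil}.
A non-separated scheme is cut once and for all into finitely many separated locally closed pieces, and its set $\Sigma$ is the union of theirs.

The set $\Sigma'_X$ always contains $\Sigma_X$.
In dimension $3$, the resolution in the hypothesis is spread out to a smooth projective scheme $Y$ over some $\Z[1/D]$, with isomorphic open subschemes $U\subset X[1/D]$ and $V\subset Y$ such that $U_0$ is dense in $X_0$ and $V_0$ is dense in $Y_0$.
Then, by its definition in \cite[Prop.~2.7 and its proof]{Dev},
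\begin{equation}\label{badset}
\Sigma'_X\supset\Sigma_{X-U}\cup\Sigma_{Y-V}\cup\lbrace p\mid D\rbrace.
\end{equation}
(If $X_0$ is itself smooth and projective with $b_3=0$, one may take $\Sigma'_X=\Sigma_X$ instead.)
We use nothing else about $\Sigma'_X$.

\begin{theo}[Deligne]\label{Deligne}
Let $S$ be a separated scheme of finite type and dimension $d$ over $\F_p$, and let $\ell\neq p$.
Every eigenvalue $\alpha$ of the geometric Frobenius on $H^i_c(S\times\Fb_p,\Q_\ell)$ satisfies:
\begin{enumerate}[label=(\roman*)]
\item\label{it_div} $\alpha\in\Zb$, and $\alpha\in p\Zb$ if $i>d$ \cite[Th.~5.2.2, Cor.~5.5.3]{SGA7};
\item all complex conjugates of $\alpha$ have absolute value at most $p^{i/2}$ \cite[Th.~3.3.1, Cor.~3.3.4]{WeilII}.
\end{enumerate}
\end{theo}

\begin{cor}\label{Pieces}
For $X$ as in Theorem~\ref{Main}, there are finitely many separated schemes $W_k$ with $\Sigma_{W_k}\subset\Sigma'_X$, and signs $\eta_k=\pm1$, such that for all $p\notin\Sigma'_X$ and $\ell\neq p$:
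\begin{enumerate}[label=(\roman*)]
\item\label{it_sum} $N_X(p)=\sum_k\eta_kN_{W_k}(p)$;
\item\label{it_eig} the eigenvalues of $\Frob_p$ on $H^i(W_k)$ are $p$-small algebraic integers if $i\leq2$, and lie in $p\Zb$ if $i\geq3$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem~\ref{Deligne}, property \ref{it_eig} holds for every separated $W$ with $\Sigma_W\subset\Sigma'_X$ such that either $\dim W_0\leq2$, or $\dim W_0=3$ and $H^3(W)=0$.
If $X$ is of this type, take $X$ itself. If $X$ is not separated and $\dim X_0\leq 2$, take its pieces.
In the remaining case, use (\ref{badset}) and
$$N_X(p)=N_Y(p)-N_{Y-V}(p)+N_{X-U}(p)\qquad(p\nmid D),$$
replacing $X-U$ by its pieces if necessary.
Here $H^3(Y)=0$, and the generic fibres of $Y-V$ and $X-U$ have dimension at most $2$.
\end{proof}

\section{Proof of the main result}\label{Sec_proof}

Although its modulus varies with $p$, the congruence $N_X(p)\equiv a\ [\bmod\ p]$ is a closed condition on $\Frob_p$.

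\begin{theo}\label{Key}
Let $X$ be of one of the two kinds in Theorem~\ref{Main}, let $\ell$ be a prime and let $a\in\Z$.
There is a continuous function $\Phi_a:\Gamma\to\Q_\ell$ such that, for every $p\notin\Sigma'_X\cup\lbrace\ell\rbrace$ and every choice of $\Frob_p$,
$$N_X(p)\equiv a\ [\bmod\ p]\quad\Longleftrightarrow\quad\Phi_a(\Frob_p)=0.$$
\end{theo}

\subsection{Proof of Theorem \ref{Main}}\label{Sec_main}

Choose $\ell\neq p_0$ and put $\Phi=\Phi_{a_1}\cdots\Phi_{a_n}$.
By Theorem~\ref{Key}, $\Phi(\Frob_{p_0})\neq0$.
By continuity, $\Phi$ has no zero on the coset $\Frob_{p_0}\Gal(\Qb/K)$, for some finite Galois extension $K/\Q$.
By Chebotarev's theorem, the primes $p$ for which some $\Frob_p$ lies in this coset have density at least $1/[K:\Q]$.
By Theorem~\ref{Key} again, all but finitely many of them satisfy $N_X(p)\not\equiv a_r\ [\bmod\ p]$ for every $r$. \qed

\subsection{Proof of Theorem \ref{Key}}

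Take $W_k$ and $\eta_k$ from Corollary~\ref{Pieces}, and let $b=\sum_{i,k}\dim H^i(W_k)$.
Split $\lbrace1,\ldots,b\rbrace$ into blocks, one of size $\dim H^i(W_k)$ for each pair $(i,k)$.
For $j$ in the block $(i,k)$, put $\varepsilon_j=(-1)^i\eta_k$.
For $g\in\Gamma$, let $\lambda_j(g)\in\Qb_\ell$, with $j$ running over that block, be the eigenvalues of $g$ on $H^i(W_k)$, with multiplicity and in any order.
Let $L$ be the union of the blocks with $i\leq2$. Define
\begin{equation}\label{def_Phi}
\Phi_a(g)=\prod_{L\subseteq J\subseteq\lbrace1,\ldots,b\rbrace}\ \ \prod_{\substack{c\in\Z\\ \lvert c\rvert\leq b+\lvert a\rvert}}
\Bigl(\sum_{j\in J}\varepsilon_j\lambda_j(g)-a-c\,\chi(g)\Bigr).
\end{equation}
Reordering the eigenvalues within a block only permutes the factors.
By the theorem on symmetric polynomials, $\Phi_a(g)$ is therefore a fixed polynomial over $\Z$ in $\chi(g)$ and the coefficients of the characteristic polynomials of $g$ on the $H^i(W_k)$.
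In particular $\Phi_a$ is continuous, with values in $\Q_\ell$.

Now fix $p\notin\Sigma'_X\cup\lbrace\ell\rbrace$, and write $\lambda_j=\lambda_j(\Frob_p)$ and $s_J=\sum_{j\in J}\varepsilon_j\lambda_j$.
By (\ref{trace}) and Corollary~\ref{Pieces}, the sum over all indices is $N_X(p)$, and $\lambda_j\in p\Zb$ for $j\notin L$. Hence
\begin{equation}\label{cong}
N_X(p)-s_J\in p\Zb\qquad\text{for every }J\supseteq L.
\end{equation}

Suppose that $\Phi_a(\Frob_p)=0$.
Then $s_J=a+cp$ for some $J\supseteq L$ and $c\in\Z$.
By (\ref{cong}), $N_X(p)-a$ lies in $p\Zb\cap\Z=p\Z$.

Conversely, suppose that $N_X(p)\equiv a\ [\bmod\ p]$.
Take $J=\lbrace j,\ \lambda_j\text{ is $p$-small}\rbrace$, which contains $L$ by Corollary~\ref{Pieces}\ref{it_eig}.
We claim that $s_J\in\Z$.
For $\alpha\in\Qb^\times$, let $m(\alpha)$ be the sum of the $\varepsilon_j$ for which $\lambda_j=\alpha$.
By (\ref{trace}),
$$\sum_\alpha\frac{m(\alpha)\,\alpha T}{1-\alpha T}=\sum_{e\geq1}\Bigl(\sum_k\eta_k\lvert W_k(\F_{p^e})\rvert\Bigr)T^e\in\Z[[T]].$$
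This rational function is thus fixed by $\Gamma$, and uniqueness of partial fractions gives $m(\sigma\alpha)=m(\alpha)$ for all $\sigma\in\Gamma$.
The set of $p$-small numbers is stable under $\Gamma$.
So the algebraic integer $s_J=\sum_{\alpha\ p\text{-small}}m(\alpha)\alpha$ is fixed by $\Gamma$, which proves the claim.

By (\ref{cong}) we now have $s_J=a+cp$ with $c\in\Z$.
Since $s_J$ is a signed sum of at most $b$ numbers which are $p$-small, $\lvert s_J\rvert\leq bp$, and so $\lvert c\rvert\leq b+\lvert a\rvert$.
The factor of (\ref{def_Phi}) indexed by $(J,c)$ vanishes at $\Frob_p$. \qed

\section{Concluding remarks}\label{Sec_remarks}

\subsection{The density exists}

Since $\Phi$ is a polynomial function, the method of Serre and Sawin \cite{Sawin} applies to it.

\begin{prop}
For $X$ of one of the two kinds in Theorem~\ref{Main} and any $a_1,\ldots,a_n\in\Z$, the set of primes $p\nmid\prod_r(N_X(p)-a_r)$ has a natural density, which is a rational number.
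\end{prop}

\begin{proof}
Let $\Lambda$ be the image of $\Gamma$ in $\Q_\ell^\times\times\prod_{i,k}GL(H^i(W_k))$, the first coordinate being $\chi$.
Let $\mu$ be its Haar probability measure and $G$ its Zariski closure over $\Qb_\ell$.
The function $\Phi=\prod_r\Phi_{a_r}$ comes from a conjugation-invariant regular function on $G$.

Every closed subvariety $S\subset G$ with $\dim S<\dim G$ has $\mu(S\cap\Lambda)=0$.
Otherwise, take an irreducible counterexample $S$ of least dimension.
Its distinct translates under $\Lambda$ have the same positive measure and meet pairwise in null sets, so there are finitely many of them.
Their union is Zariski closed and contains $\Lambda$, so it is $G$. This contradicts $\dim S<\dim G$.

Let $G'$ be the union of the connected components of $G$ on which $\Phi$ is not identically zero.
Each component meets $\Lambda$ in an open and closed set of measure $1/[G:G^\circ]$.
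The set $\lbrace g\in\Lambda,\ \Phi(g)\neq0\rbrace$ is obtained from $G'\cap\Lambda$ by removing a closed null set, so its boundary is null.
For a conjugation-stable subset of $\Lambda$ with null boundary, the primes whose Frobenius lies in it have density equal to its measure \cite[I.2.2, Cor.~2]{Ser68}.
By Theorem~\ref{Key}, the required density is the proportion of the components of $G$ which lie in $G'$.
\end{proof}

\subsection{A smaller set of bad primes}

In dimension at most $2$, our proof only requires $p_0\notin\Sigma_X$, whereas for a surface the set $\Sigma'_X$ of \cite{Dev} depends on a resolution.
With one more citation, the same is true for threefolds.

\begin{prop}
For separated $X$, Theorem~\ref{Main} holds with $\Sigma_X$ in place of $\Sigma'_X$.
\end{prop}

\begin{proof}
Let $p_0\notin\Sigma_X$ and $\ell\neq p_0$.
At $p_0$, section~\ref{Sec_main} only uses that $\Phi_a(\Frob_{p_0})=0$ implies $N_X(p_0)\equiv a\ [\bmod\ p_0]$.
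So it suffices to prove (\ref{cong}) for $p=p_0$.
The excision sequences on the generic fibres give
$\sum_{j=1}^b\varepsilon_j\lambda_j(g)=\sum_i(-1)^i\tr(g\mid H^i(X))$ for all $g\in\Gamma$.
By (\ref{trace}), this equals $N_X(p_0)$ for $g=\Frob_{p_0}$.
Deligne and Esnault \cite[Th.~0.2]{DE} show that for a separated scheme $S$ of finite type and dimension $d$ over $\Q_{p_0}$, whatever its reduction, the eigenvalues of a lift of the geometric Frobenius on $H^i_c(S\times\Qb_{p_0},\Q_\ell)$ lie in $p_0^{i-d}\Zb$ for $i\geq d$.
Hence $\lambda_j(\Frob_{p_0})\in p_0\Zb$ for $j\notin L$, and (\ref{cong}) follows.
\end{proof}

\subsection{The divisibility in Theorem \ref{Deligne}}\label{Sec_div}

We recall Deligne's argument from \cite{SGA7}, so that the reader can see that it involves neither resolution of singularities nor the Riemann hypothesis.

\begin{proof}[Proof of Theorem \ref{Deligne}\ref{it_div} \rm{(Deligne)}]
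Call a constructible $\Q_\ell$-sheaf \emph{integral} if its Frobenius eigenvalues at all closed points lie in $\Zb$.
Let $\mathcal F$ be integral on $\mathbb A^1$ over $\F_q$. Write $H^i_c$ for $H^i_c(\mathbb A^1\times\Fb_q,\mathcal F)$ and $P_i(T)=\det(1-TF\mid H^i_c)$, where $F$ is the geometric Frobenius.
The space $H^0_c$ embeds in a finite sum of stalks, and the Tate twist $H^2_c(1)$ is a quotient of the stalk at a closed point where $\mathcal F$ is lisse. Both maps are compatible with a power of $F$.
So the eigenvalues of $F$ lie in $\Zb$ on $H^0_c$, and in $q\Zb$ on $H^2_c$.
The trace formula gives $P_1=P_0P_2\,L(\mathcal F,T)$, and the Euler product shows that $L(\mathcal F,T)\in\Zb[[T]]$.
Hence the eigenvalues on $H^1_c$ lie in $\Zb$ too.
By proper base change, for a coordinate projection $\pi:\mathbb A^m\to\mathbb A^{m-1}$ and an integral sheaf $\mathcal F$ on $\mathbb A^m$, the sheaves $R^0\pi_!\mathcal F$, $R^1\pi_!\mathcal F$ and $R^2\pi_!\mathcal F(1)$ are integral.

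By excision we may assume that $S$ is affine.
Noether normalization gives a finite map $f:S\to\mathbb A^d$, and $f_*\Q_\ell$ is integral, its eigenvalues being roots of unity.
By the Leray spectral sequence, $\alpha$ is an eigenvalue on some $R^{i_1}\pi_!\cdots R^{i_d}\pi_!f_*\Q_\ell$ with $i_1+\cdots+i_d=i$ and all $i_t\in\lbrace0,1,2\rbrace$.
Thus $\alpha\in\Zb$. If $i>d$, then some $i_t$ equals $2$, and $\alpha\in p\Zb$.
\end{proof}

\end{document}
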